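\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kmin}{k_{\min}}
\newcommand{\result}[1]{\medskip\noindent\textit{#1.}\ }

\begin{document}

\title{Zero modes and the convergence of light-front perturbation
theory at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast light-front perturbation theory converges to its
covariant counterpart, for massive scalar graphs with any number of loops
and legs. Each light-front diagram is the Weinberg representation of the
graph restricted to one cell of parameter space. For convergent graphs
below threshold we prove that omitting longitudinal momenta below
$\epsilon$ causes an error of order $\epsilon^\sigma$, up to logarithms,
with matching upper and lower exponents. The exponent $\sigma$ is given
explicitly by the ultraviolet degrees of those subgraphs whose contraction
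creates a zero mode. We deduce the convergence of discretised light-cone
quantisation at every loop order. In two dimensions its error at $L$ loops
and resolution $K$ is $O(K^{-1}\ln^{L-1}K)$, and this is attained for
every $L$. In particular the $\phi^4$ mass has a $\ln K/K$ correction,
whose coefficient we compute at lowest order. For the renormalised cubic
theory in four dimensions the error is $O(K^{-s})$ for all $s<1$.
\end{abstract}

\maketitle

\section{Introduction}

Ever since Weinberg's study of the infinite-momentum limit
\cite{Weinberg} it has been known that Hamiltonian perturbation theory
simplifies when vertices are ordered in light-front time. Longitudinal
momenta are then positive, and most orderings disappear. The price is a
singular point at $k^+=0$. Chang and Ma \cite{ChangMa} and Yan \cite{Yan}
found that vacuum graphs are supported entirely at this point (see
\cite{Burkardt,Collins} for later discussions).

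Heinzl \cite{Heinzl} used Yan's integration formula to write any one-loop
$n$-point function as an integral over Feynman parameters and transverse
momenta, which he named the Weinberg representation. He related it to
light-front energy denominators for $n=2$ and $3$ and left general $n$
open. He also drew attention to the apparent entanglement of the zero-mode
problem with ultraviolet (UV) divergences.

A good deal is known about the equivalence itself. Ligterink and Bakker
\cite{LB} gave a general algorithm for the energy integrations, and the
link with parametric integrals goes back to Schmidt \cite{Schmidt}. Bylev,
Franke and Prokhvatilov \cite{BFP} treated arbitrary graphs as electrical
circuits, with $k^+$ the current and $x^+$ the potential. They observed
that contracting a line can create a generalised tadpole. Thorn
\cite{Thorn} stated the change of variables from light-front to Schwinger
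parameters and explained why its Jacobian supplies the missing determinant.

A light-front Hamiltonian, however, is used with a regulator. One either
removes all modes with $|k^+|<\epsilon$ or discretises $k^+$, as in
discretised light-cone quantisation (DLCQ) \cite{MY,PB}. One then needs to
know how fast the covariant answer is approached. The most general analysis
we know of is that of Paston and Franke \cite{PF}. They estimate the effect
of the cutoff at all orders, spin included, by power counting at
\textit{fixed transverse momenta} and up to unspecified logarithms. For
DLCQ the continuum limit has been examined in low orders \cite{HMV,TUYY},
and slow convergence due to endpoint behaviour is familiar from
two-dimensional gauge theories \cite{vdS}. In two-dimensional $\phi^4$
theory the effects of the omitted zero mode are treated as being of order
$1/K$, with $K$ the harmonic resolution \cite{CH,JSV}.

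In this paper we find the exact exponent of the cutoff error for an
arbitrary convergent scalar graph, with all transverse integrations done.
It differs in general from the exponent at fixed transverse momenta, since
it depends on the UV behaviour of a specific class of subgraphs. We also
prove that DLCQ converges at every loop order, with a rate that is optimal
in two dimensions, logarithms included. To our knowledge these results are
new.

Section II turns the circuit picture of \cite{BFP,Thorn} into an identity
for each ordering. This is our tool, and it also answers the question left
open in \cite{Heinzl}. Sections III and IV treat the cutoff and DLCQ. In
Section V we show that the bounds are attained by 2-point functions, and in
Section VI we include renormalisation for the cubic theory in four
dimensions. Section VII sums up. Two appendices contain the combinatorial
lemma behind the exponent and the count of logarithms.

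\section{The general scalar graph}

We use $a^\pm=a^0\pm a^3$, so that $k^2=k^+k^--k_\perp^2$. Let $G$ be a
one-particle irreducible graph with $V$ vertices, $E$ oriented lines of
masses $m_e>0$, and $L=E-V+1\ge1$ loops. The momentum entering at vertex
$v$ is $p_v$. A \textit{flow} is an assignment of momenta to the lines
which is conserved at every vertex.

Each spanning tree $T$ supports exactly one flow $k^T$. With
$\alpha^{\bar T}\equiv\prod_{e\notin T}\alpha_e$ we define
\be\label{KIRCH}
 U=\sum_T\alpha^{\bar T},\qquad
 \hat k_e(\alpha)=\frac1U\sum_T k_e^T\,\alpha^{\bar T},
\ee
and $\Phi=\sum_e\alpha_e(m_e^2-\hat k_e^2)$. We need two textbook facts
\cite{Nakanishi}. First, each component of $\hat k$ is the unique flow for
which the $\alpha_ek_e$ are differences of a potential on the vertices.
Equivalently, it minimises $\sum_e\alpha_ek_e^2$. Second, the Feynman
integral is
\begin{align}
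 I&\equiv\int\prod_{l=1}^L\frac{d^d\ell_l}{i(2\pi)^d}
 \prod_e\frac1{m_e^2-k_e^2-i0}\nonumber\\
 &=(4\pi)^{-Ld/2}\int_{\alpha>0} d^E\alpha\;U^{-d/2}e^{-\Phi}.
 \label{PARAM}
\end{align}

A line is called a \textit{zero mode} if $\hat k_e^+$ vanishes identically,
that is, if $(k^T_e)^+=0$ for all $T$. For a set $\gamma$ of $|\gamma|$
lines with $L(\gamma)$ loops, the UV degree of convergence is
\be
 \omega(\gamma)=|\gamma|-\tfrac d2L(\gamma).
\ee
Until Section VI we assume the following.
\begin{itemize}
\item[(a)] No line of $G$ is a zero mode.
\item[(b)] $d\ge2$, and $\omega(\gamma)>0$ for all nonempty $\gamma$.
\item[(c)] $\mathrm{Re}\,\Phi\ge\eta\sum_e\alpha_e$ for some $\eta>0$.
\end{itemize}
Condition (a) removes the generalised tadpoles, which the usual light-front
rules miss altogether \cite{Burkardt,BFP}. It allows individual $p_v^+$ to
vanish. Given (a), condition (b) always holds at and near $d=2$. Condition
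(c) says that we are below threshold.

All our identities and upper bounds also hold for arbitrary real momenta if
each $m_e^2$ keeps a finite negative imaginary part. In that case (c) holds
for $\zeta\Phi$, with a suitable phase $\zeta$ of positive real part. One
rotates $\alpha\to\zeta\alpha$ and proceeds with $\zeta\Phi$ in place of
$\Phi$.

\subsection{Light-front diagrams as cells}

Choose an ordering $\pi=(v_1,\ldots,v_V)$ and direct every line from its
earlier to its later end. The $j$th intermediate state $S_j$ consists of
the lines joining $\{v_1,\ldots,v_j\}$ to the other vertices. Its energy
denominator is
\be
 D_j=\sum_{e\in S_j}\frac{k_{e\perp}^2+m_e^2}{k_e^+}
 -\sum_{i\le j}p^-_{v_i}.
\ee
The light-front diagram, with a bounded weight $\chi(k^+)$ inserted, is
\be\label{LF}
 I_\pi[\chi]=\int\frac{d^Lk^+}{(4\pi)^L}\,\chi
 \prod_e\frac{\theta(k_e^+)}{k_e^+}
 \int[dk_\perp]\prod_{j=1}^{V-1}\frac1{D_j}.
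\ee
Here $[dk_\perp]$ contains one factor $d^{d-2}k_\perp/(2\pi)^{d-2}$ per
loop. For noninteger $d$ it is defined as usual, by Gaussian integration
after writing $1/D_j=\int_0^\infty dt_j\,e^{-t_jD_j}$.

Introduce vertex times by $\tau_{v_1}=0$ and
$\tau_{v_{j+1}}-\tau_{v_j}=t_j$. Let $\Delta\tau_e$ be the time difference
along $e$, and set
\be\label{OHM}
 \alpha_e=\Delta\tau_e/k_e^+ .
\ee
By the first fact quoted above, $\alpha$ determines $k^+=\hat k^+(\alpha)$
and $\tau$ uniquely. Thus (\ref{OHM}) maps the integration region
bijectively onto the cone $C_\pi$ of those $\alpha$ whose potentials are
ordered as in $\pi$. By (a), each $\hat k_e^+$ vanishes only on a null set.
Off this set $(k^+,\tau)$ are smooth coordinates, so ties between
potentials form a null set too. The $C_\pi$ therefore partition parameter
space up to measure zero.

For the Jacobian fix a spanning tree. Let $Z$ be the $E\times L$ matrix of
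its fundamental cycles and $B$ the incidence matrix with $v_1$ removed, so
that $Z^{\rm t}B=0$. From (\ref{OHM}),
\be
 k_e^+d\alpha_e=(B\,d\tau)_e-\alpha_e(Z\,d\ell^+)_e .
\ee
Multiply the matrix $(B\,|\,\alpha Z)$ on the left by the unimodular matrix
whose rows are the unit vectors of the tree lines and the rows of
$Z^{\rm t}$. The product is block triangular. Its diagonal blocks have
determinants $\pm1$ and $\det(Z^{\rm t}\alpha Z)=U$. Hence
\be\label{JAC}
 d^Lk^+\,d^{V-1}t\,\prod_e\frac1{k_e^+}=\frac{d^E\alpha}U .
\ee
Conservation of $\hat k^-$ gives
$\sum_{i\le j}p_{v_i}^-=\sum_{e\in S_j}\hat k_e^-$. Together with
$\Delta\tau_e=\sum_{j:\,e\in S_j}t_j$ this yields
\be\label{M2}
 \sum_jt_jD_j=\sum_e\alpha_e
 (k_{e\perp}^2+m_e^2-\hat k_e^+\hat k_e^-)\equiv M^2 .
\ee
Now $M^2$ is $\Phi$ plus a positive quadratic form of determinant $U$ in
the shifted transverse loop momenta. By (c) it follows that
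$\mathrm{Re}\,D_j>0$, as required for the exponentiation. Absolute
convergence follows from (b), see (\ref{OMEGA}) below. We have arrived at

\result{Result 1} For every graph, ordering and weight,
\begin{align}
 I_\pi[\chi]&=\frac1{(4\pi)^L}\int_{C_\pi}\frac{d^E\alpha}U\,
 \chi(\hat k^+)\int[dk_\perp]\,e^{-M^2}\nonumber\\
 &=\frac1{(4\pi)^{Ld/2}}\int_{C_\pi}d^E\alpha\;
 \chi(\hat k^+)\,U^{-d/2}e^{-\Phi}.\label{CELL}
\end{align}
In particular $\sum_\pi I_\pi[1]=I$. This holds on an interval of $d$, so
it extends to UV divergent graphs by analytic continuation.

\subsection{One-loop $n$-point function}

Integrating over the scale of $\alpha$ in the first line of (\ref{CELL})
replaces $e^{-M^2}$ by $\Gamma(V-1)(M^2)^{1-V}$ on the Feynman simplex. At
one loop $U=1$ there, and we obtain the Weinberg representation of
\cite{Heinzl}, whose $I_{n,d}$ is $i(-1)^nI$. If the lines carry momenta
$k-P_i$, then (\ref{OHM}) and (\ref{M2}) read
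\be
 x_i=\frac{\sum_{j:\,i\in S_j}t_j}{|k^+-P_i^+|},\qquad
 M_n^2=\sum_{j=1}^{n-1}t_jD_j ,
\ee
with the $t_j$ scaled so that $\sum_ix_i=1$. These are the relations sought
in \cite{Heinzl}, for all $n$.

For $n=3$ they require a correction to Section IV of that paper. In its
notation, with $\kappa=p^+/p'^+$ and $\bar y=1-y$, the substitution must be
\be
 z=xy,\qquad z'=\kappa\,x\bar y ,
\ee
rather than $z'=x\bar y$. The valence diagram is thus the integral over the
subtriangle $z+z'/\kappa<1$. It is not $\kappa$ times the full graph. For
example, the term linear in $q^2$ at $p^2=p'^2=0$ is proportional to
$\int zz'\,dz\,dz'$, of which the subtriangle contributes the fraction
$\kappa^2$. The sum of the two diagrams is unaffected.

\section{Longitudinal cutoff}

From now on only plus components occur, and we drop the superscript. We
normalise the total incoming longitudinal momentum to one and put
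$\kmin=\min_e|k_e|$. Constants $c,C>0$ may depend on the graph, on $d$ and
on the kinematics, but not on the regulator. We write $X\asymp Y$ for
$cY\le X\le CY$.

Let $I^{(\epsilon)}$ be the sum of all diagrams (\ref{LF}) with
$\chi=\theta(\kmin-\epsilon)$. By Result 1 the error $I-I^{(\epsilon)}$ is
the covariant integral over the cone $\hat k_{\min}<\epsilon$. To measure
such cones we use
\be
 d\mu=U^{-d/2}\,d^E\alpha\quad\mbox{on}\quad(0,1]^E .
\ee
Integration over the scale shows that the integral of
$U^{-d/2}e^{-c\sum\alpha}$ over any cone is comparable to its
$\mu$-measure. Since $|\Phi|\le C\sum_e\alpha_e$, condition (c) gives
\be\label{ERR}
 |I-I^{(\epsilon)}|\le C\mu(\hat k_{\min}<\epsilon),
\ee
and for real masses $I-I^{(\epsilon)}\asymp\mu(\hat k_{\min}<\epsilon)$.

There are two ways for the current in a line to become small. It may be
short-circuited by other lines, or it may change sign as in a balanced
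Wheatstone bridge. Accordingly, we say that a set $\gamma$ of lines
\textit{screens} $e\notin\gamma$ if $e$ is a zero mode of the contracted
graph $G/\gamma$. The set of all lines other than $e$ does so, and the
empty set does not. We say that $e$ is \textit{reversible} if $k_e^T$ takes
both signs as $T$ varies. Define
\begin{align}
 \rho_e&=\min\{\omega(\gamma):\gamma\mbox{ screens }e\},\label{RHO}\\
 \sigma_e&=\begin{cases}\min(\rho_e,1)&e\mbox{ reversible},\\
 \rho_e&\mbox{otherwise},\end{cases}\label{SIGMA}
\end{align}
and $\sigma=\min_e\sigma_e$. These two mechanisms turn out to determine the
error.

\result{Result 2} Let $\Lambda=\ln(1/\epsilon)$. For small $\epsilon$ and
every line $e$,
\be\label{SUB}
 c\,\epsilon^{\sigma_e}\le\mu(|\hat k_e|<\epsilon)
 \le C\epsilon^{\sigma_e}\Lambda^{E+L}.
\ee
Hence $|I-I^{(\epsilon)}|\le C\epsilon^\sigma\Lambda^{E+L}$, and for real
masses $I-I^{(\epsilon)}\ge c\,\epsilon^\sigma$. In $d=2$ one has moreover
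\be\label{SUB2}
 \mu(\hat k_{\min}<\epsilon)\le C\epsilon\,\Lambda^{L-1}.
\ee

We prove (\ref{SUB}) here and (\ref{SUB2}) in App.~\ref{APP:LOG}.

\subsection{Lower bound}

Let $\gamma$ screen $e$. Take $\alpha_f\in(\lambda/2,\lambda]$ for
$f\in\gamma$ and all other parameters in $(1/2,1]$. Then
$U\asymp\lambda^{L(\gamma)}$, so this region has measure
$\asymp\lambda^{\omega(\gamma)}$. The trees that contribute to $U$ at
leading order are those containing a maximal forest of $\gamma$. They
contract to spanning trees of $G/\gamma$ and therefore have $k_e^T=0$. By
(\ref{KIRCH}), $|\hat k_e|\le C\lambda$ in the region. Choosing
$\lambda\asymp\epsilon$ gives the lower bound $c\,\epsilon^{\rho_e}$.

If $e$ is reversible, $\hat k_e$ takes both signs in the open cube, because
any one tree can be made to dominate (\ref{KIRCH}). Take two small balls of
equal radius on which it has opposite signs and join them by parallel
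segments. Each segment contains a zero of $\hat k_e$. The derivative being
bounded, each also contains an interval of length $c\epsilon$ on which
$|\hat k_e|<\epsilon$. This gives the lower bound $c\,\epsilon$.

\subsection{Upper bound}

In the spirit of Hepp's sectors \cite{Hepp} we divide the cube into boxes
\be
 \alpha_e=2^{-n_e}y_e,\qquad \tfrac12<y_e\le1,
\ee
labelled by integers $n_e\ge0$. Put $\bar n(T)=\sum_{e\notin T}n_e$, and
let the tree $T_0$ minimise $\bar n$. In the box
$U\asymp2^{-\bar n(T_0)}$, and $\mu$ is comparable to $2^{-\Omega(n)}d^Ey$
with
\be
 \Omega(n)=\sum_en_e-\tfrac d2\,\bar n(T_0).
\ee
In App.~\ref{APP:TREE} we prove two statements. The first is the familiar
power counting bound
\be\label{OMEGA}
 \Omega(n)\ge\omega_0\max_en_e,\qquad
 \omega_0=\min_{\gamma\ne\emptyset}\omega(\gamma),
\ee
which shows that $\mu$ is finite. The second is the key to Result 2: for
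every $n$ and $e$ there is a spanning tree $T$ with
\be\label{KEY}
 k_e^T\ne0,\qquad \bar n(T)-\bar n(T_0)\le\Omega(n)/\rho_e .
\ee

In the box, $U\hat k_e$ is a polynomial in $y$ of degree $L$ which is
affine in each variable. It contains the monomial $y^{\bar T}$ with
coefficient $k_e^T2^{-\bar n(T)}$. For $0<s<1$ one has
\be
 \int_{1/2}^1\frac{dy}{|ay+b|^s}\le\frac2{1-s}\,|a|^{-s}.
\ee
Apply this successively to the $L$ variables in $y^{\bar T}$. Each step
replaces the polynomial by its coefficient of that variable, and the last
leaves the constant $k_e^T2^{-\bar n(T)}$. With (\ref{KEY}) we find
\be\label{BOX}
 \int_{\rm box}\frac{d\mu}{|\hat k_e|^s}\le
 \frac C{(1-s)^L}\,2^{-(1-s/\rho_e)\Omega(n)} .
\ee
If $e$ is not reversible, all monomials have the same sign and $|U\hat
k_e|$ is at least as large as any one of them. Then (\ref{BOX}) holds for
all $0<s<\rho_e$ without the factor $(1-s)^{-L}$.

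By (\ref{OMEGA}), the sum over $n$ of the exponential in (\ref{BOX}) is at
most $C(1-s/\rho_e)^{-E}$. Finally,
\be
 \mu(|\hat k_e|<\epsilon)\le\epsilon^s\int d\mu\,|\hat k_e|^{-s},
\ee
and the choice $s=\sigma_e-1/\Lambda$ completes the proof of (\ref{SUB}).

\subsection{Form factor kinematics}

Let a probe inject longitudinal momentum $q^+$ at one vertex, to be removed
at another. Suppose that (a) holds at $q^+=0$ and that (c) holds uniformly.
Call an ordering \textit{nonvalence} if its integration region is empty at
$q^+=0$.

Switching on $q^+$ changes each $k_e^T$, and hence each $\hat k_e$, by at
most $|q^+|$. In a nonvalence cell some current is positive at $q^+\neq0$
but not at $q^+=0$. All these cells therefore lie in the cone
$\hat k_{\min}\le|q^+|$ of the graph with $q^+=0$. By Result 2 the
nonvalence diagrams vanish in the Drell-Yan-West limit, at any loop order,
at least as fast as $|q^+|^\sigma\,|\ln|q^+||^{E+L}$.

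\section{Discretised longitudinal momenta}

Write the sum of the diagrams (\ref{LF}) as $\int d^Lk\,F(k)\chi(k)$.
According to Section II the density is
\be\label{DENS}
 F(k)=\frac1{(4\pi)^{Ld/2}}\int d^{V-1}\tau\,
 \prod_e\frac{\theta(\Delta\tau_e/k_e)}{|k_e|}\;W(\alpha),
\ee
where $W=U^{1-d/2}e^{-\Phi}$ and $\alpha$ is given by (\ref{OHM}).

DLCQ at resolution $K=1/h$ restricts the flows to a translate of $h$ times
the lattice of integer circulations. With periodic or antiperiodic fields,
every $k_e$ is then a multiple of $h/2$. Zero modes are dropped, so that
\be
 I^{[K]}=h^L\sum_{k:\ \kmin>0}F(k).
\ee
We let $K$ grow through values compatible with the fixed external momenta.
The density is in general unbounded, so the convergence of this sum has to
be proved.

Let $F_*$ be (\ref{DENS}) with $W$ replaced by
$W_*=U^{1-d/2}e^{-\eta\sum\alpha/2}$. It has two useful properties.

First, if all ratios $k'_e/k_e$ lie in $[1/2,3/2]$, then
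\be\label{HARN}
 F_*(k')\asymp F_*(k).
\ee
Indeed, the domain of $\tau$ depends only on the signs of the $k_e$, and at
fixed $\tau$ each $\alpha_e$ changes by a bounded factor. The resulting
bounded factor in the exponent is removed by rescaling $\tau$, since $U$ is
homogeneous.

Second, regard (\ref{DENS}) as a function of $E$ independent nonzero $k_e$.
Then $k_e\partial/\partial k_e$ acts on $W$ as
$-1-\alpha_e\partial/\partial\alpha_e$. The ratios $\alpha^{\bar T}/U$ and
their logarithmic derivatives are bounded, so the logarithmic derivatives
of $\Phi$ are $O(\sum\alpha)$. Hence those of $W$ are $O(W_*)$, and
\be\label{DERIV}
 |F|\le CF_*,\qquad
 |\partial_e\partial_{e'}F|\le CF_*/\kmin^2 .
\ee

Now surround each lattice point with the cube $Q$ of side $h$ in the loop
momenta. Across $Q$ each $k_e$ differs from its central value by at most
$Lh/2$. If $\kmin\ge Lh$ at the centre, (\ref{HARN}) and (\ref{DERIV})
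apply throughout the cube. The linear Taylor term integrates to zero,
leaving
\be
 \Big|h^LF(k)-\int_{k+Q}F\Big|\le C\int_{k+Q}F_*\,\frac{h^2}{\kmin^2}.
\ee
All other cubes lie in the region $\kmin<3Lh/2$. If the centre of such a
cube occurs in $I^{[K]}$, it has $\kmin\ge h/2$. Then (\ref{HARN}) holds on
the smaller cube $k+Q/(2L)$, and $h^L|F(k)|\le C\int_{k+Q}F_*$. Adding up,
and returning to parameter space with (\ref{JAC}), we obtain
\begin{align}
 |I-I^{[K]}|&\le C\int d^Lk\,F_*\min(1,h^2/\kmin^2)\nonumber\\
 &\le Ch^2\int_h^\infty\frac{dt}{t^3}\,\mu(\hat k_{\min}<t).
 \label{MASTER}
\end{align}
Inserting Result 2 gives

\result{Result 3} DLCQ converges to the covariant value of the graph, with
\be
 |I-I^{[K]}|\le CK^{-\min(\sigma,2)}\ln^{E+L+1}K .
\ee
In $d=2$ one has moreover
\be\label{DLCQ2}
 |I-I^{[K]}|\le CK^{-1}\ln^{L-1}K .
\ee

\section{2-point functions}

To see that these rates are attained, take two vertices joined by $L+1$
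lines of equal mass, at $p^2=0$. The momenta $x_0,\ldots,x_L$ are positive
and sum to one. With $\omega=1-L(d/2-1)>0$, the density (\ref{DENS})
becomes
\be\label{BANANA}
 F\propto\Big(\prod_ix_i\Big)^{-(L-1)(d/2-1)}e_L(x)^{-\omega},
\ee
where $e_L$ is the elementary symmetric polynomial of degree $L$. No line
is reversible, and each is screened by any nonempty set of the others. Thus
\be
 \sigma=1-(L-1)(d/2-1).
\ee
For $L\ge2$ and $d>2$ this is less than one. At fixed transverse momenta
the graph is two-dimensional and the exponent is one, so the transverse
integration does slow down the convergence.

The function $e_L^{1/L}$ is concave for positive arguments \cite{ML}. Hence
$\ln F$ is convex, and so is $F$. Take periodic boundary conditions and
surround each lattice point with its Voronoi cell. This cell consists of
the displacements with $\sum_i\delta_i=0$ and $\delta_i-\delta_j\le h$. It
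is centrally symmetric, and $|\delta_i|\le hL/(L+1)$ on it. The cells of
the points retained in DLCQ therefore lie in the region $x_i\ge h/(L+1)$.
By Jensen's inequality,
\be
 I^{[K]}\le I^{(\epsilon)}\quad\mbox{for}\quad\epsilon=\frac1{(L+1)K}.
\ee
Result 2 now gives $I-I^{[K]}\ge cK^{-\sigma}$, matching the exponent in
Result 3.

In $d=2$ we have $F\propto1/e_L$. Consider the region
$0<x_0<\epsilon<x_i<1/(2L)$, $i=1,\ldots,L-1$. There
$e_L\le(L+1)x_1\cdots x_{L-1}$, so that
$I-I^{(\epsilon)}\ge c\,\epsilon\Lambda^{L-1}$. Consequently
\be
 I-I^{[K]}\asymp K^{-1}\ln^{L-1}K\qquad(d=2).
\ee
Neither (\ref{SUB2}) nor (\ref{DLCQ2}) can be improved, for any $L$.

For the sunset graph ($L=2$, $d=2$) the coefficient of the logarithm is
easily found at any $p^2<9m^2$. Here
\be
 F=\frac1{16\pi^2}\,\frac1{m^2e_2(x)-p^2x_0x_1x_2}.
\ee
This is smooth on the closed triangle except at its corners. At distance
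$r$ from a corner it is $O(1/r)$, with second derivatives $O(1/r^3)$.

Divide the triangle into $K^2$ lattice triangles. The three corner
triangles contribute $O(h)$. On the others, linear interpolation has total
error $O(h^2\int_h^1dr/r^2)=O(h)$. Up to a further $O(h)$, the
interpolation gives interior lattice points the weight $h^2$ and edge
points the weight $h^2/2$. The interior points make up $I^{[K]}$. On each
edge $F=1/[16\pi^2m^2x(1-x)]$, and so
\begin{align}
 I-I^{[K]}&=\frac3{32\pi^2m^2}\sum_{n=1}^{K-1}\frac1{n(K-n)}+O(1/K)
 \nonumber\\
 &=\frac3{16\pi^2m^2}\,\frac{\ln K}K+O(1/K).
\end{align}
For the normal-ordered interaction $\lambda\phi^4/4!$, the second-order
shift of the squared mass is $-\lambda^2I/6$ at $p^2=m^2$. At this order
the DLCQ eigenvalue, with periodic fields and no zero mode, therefore
exceeds its continuum value by
\be\label{MASS}
 \frac{\lambda^2}{32\pi^2m^2}\,\frac{\ln K}K+O(1/K).
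\ee
A polynomial in $1/K$ cannot reproduce this behaviour.

\section{Cubic theory in four dimensions}

We finally turn to cubic interactions in $d=4$, the setting of
\cite{Heinzl}, where (b) fails. We keep (a), take real masses, and assume
stability: at each vertex any one mass is less than the sum of the other
two. Let $V\ge3$.

Call a pair of parallel lines a \textit{bubble}. Let $G'$ be obtained from
$G$ by contracting every bubble to a two-valent vertex, and assume (c) for
$G'$. By (a), $G'$ has no parallel lines. Also by (a), a connected subgraph
$\gamma$ with $v$ vertices is attached to other lines or legs at two
vertices at least, so that $2|\gamma|\le3v-2$. In $d=4$ this gives
\be
 \omega(\gamma)=2v-2-|\gamma|\ge v/2-1 .
\ee
The degree is an integer, and it equals one for a single line. Hence
$\omega_0\ge1$ in $G'$, and only the bubbles need subtractions. The same
count shows that $G$ converges for $d<4$.

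We add a mass counterterm for each bubble. It is minus the bubble at zero
invariant momentum squared, evaluated with the same longitudinal momentum
and the same cutoff or lattice. (Subtraction under the longitudinal
integral is standard \cite{BRS}.) When the regulator is removed this is an
ordinary covariant subtraction.

Bubbles occur in chains of internal lines. Orient each chain and assign to
each bubble the line $a$ that follows it. Parametrise the bubble by
$\alpha_1=\beta/x$ and $\alpha_2=\beta/\bar x$, where $\bar x=1-x$. It acts
as a resistance $\beta$ in series with $a$, and its lines carry the
currents $xk_a$ and $\bar xk_a$. Further, $U$ acquires the factor
$\beta/x\bar x$, and $d\alpha_1d\alpha_2=\beta\,d\beta\,dx/(x\bar x)^2$.

Take $\alpha=\alpha_a+\beta$ as the parameter of $a$ in $G'$. The currents
then do not depend on $\beta$, and neither does $\chi$. By Result 1, the
sum of all light-front diagrams and their counterterms is the integral
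(\ref{CELL}) for $G'$, summed over cells, with a factor
$(4\pi)^{-d/2}\int_0^1dx\,w$ for each bubble. Here
\be\label{WEIGHT}
 w=\int_0^\infty\frac{d\beta}\beta
 \Big(\frac\beta{x\bar x}\Big)^{2-d/2}e^{-\beta m_x^2}
 \big[\theta(\alpha-\beta)e^{\beta m_a^2}-1\big],
\ee
and $m_x^2=m_1^2/x+m_2^2/\bar x$.

Stability implies $m_x^2-m_a^2\ge c\,m_x^2$. Also
$(\beta/x\bar x)^{2-d/2}\le1+C\beta m_x^2$ for $2\le d\le4$. The range
$\beta<\alpha$ in (\ref{WEIGHT}) is therefore bounded, and the range
$\beta>\alpha$ grows at most logarithmically as $\alpha\to0$. Thus
\be
 |w|\le C_\delta(1+\alpha^{-\delta})\qquad(\delta>0),
\ee
uniformly in $x$ and $d$, and we may set $d=4$ by dominated convergence.
Then
\begin{align}
 \alpha\frac{\partial w}{\partial\alpha}&=e^{-\alpha(m_x^2-m_a^2)},
 \nonumber\\
 m_x^2\frac{\partial w}{\partial m_x^2}&=1-
 \frac{m_x^2\,\big[1-e^{-\alpha(m_x^2-m_a^2)}\big]}{m_x^2-m_a^2}.
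\end{align}
Both expressions are bounded, as are their logarithmic derivatives. The
logarithmic derivatives of $m_x^2$ with respect to the two bubble momenta
are $O(m_x^2)$.

The renormalised density is (\ref{DENS}) for $G'$, with the factors $w$
inserted and with one factor $1/|k_a|$ per bubble from $dx=dk_1/|k_a|$. It
obeys (\ref{HARN}) and (\ref{DERIV}) if $F_*$ is given the same factors
$1/|k_a|$ and $W_*$ is multiplied by $\prod_a\alpha_a^{-\delta}$. Hence
(\ref{ERR}) and (\ref{MASTER}) remain valid with $\mu$ replaced by
\be
 d\mu_\delta=d\mu_{G'}\prod_{\rm bubbles}\alpha_a^{-\delta}\,dx .
\ee

Now $\kmin$ in $G$ is at least $\kmin$ in $G'$ times
$\prod\min(x,\bar x)$. For $s<1$ the $x$-integrals of $\min(x,\bar x)^{-s}$
converge. In (\ref{BOX}) we have $\rho_e\ge1$, and by (\ref{OMEGA}) the new
weights cost at most a factor $C2^{\delta E\Omega(n)}$. The sum over boxes
thus converges if $\delta E<1-s$. It follows that
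$\mu_\delta(\hat k_{\min}<t)\le Ct^s$, which proves

\result{Result 4} For the renormalised graphs of the cubic theory in $d=4$,
the cutoff error is $O(\epsilon^s)$ and the DLCQ error is $O(K^{-s})$, for
every $s<1$ and at every loop order.

\section{Discussion and conclusion}

We have compared a scalar Feynman graph with three versions of its
light-front expansion.

\noindent\textit{1. No longitudinal regulator.} Each ordering is the
Weinberg representation on one cell, Eq.~(\ref{CELL}), for any number of
loops and legs.

\noindent\textit{2. Longitudinal cutoff.} The error is $\epsilon^\sigma$ up
to logarithms, with $\sigma$ read off from (\ref{RHO}) and (\ref{SIGMA}).
This makes the entanglement of UV and zero-mode problems quantitative. The
exponent tends to zero exactly when a screening subgraph approaches a UV
divergence. The degrees of all other subgraphs are irrelevant to it.

\noindent\textit{3. DLCQ.} The discrete sums converge at every loop order.
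In two dimensions each loop after the first can add one power of $\ln K$ to
the $1/K$ error. The term (\ref{MASS}) suggests that such logarithms should
be allowed for in extrapolations of $\phi^4$ spectra.

The results are perturbative, and they concern massive scalar lines below
threshold or with a finite imaginary part in the masses. The logarithmic
powers given for $d>2$ are not claimed to be optimal, and lower bounds for
DLCQ have been proved only for the graphs of Section V. We have not treated
numerators, or divergent screening subgraphs such as those of $\phi^4$
theory in $d=4$. There one expects terms which survive the limit
$\epsilon\to0$, and formula (\ref{RHO}) indicates where to look for them.

\appendix

\section{Spanning trees}\label{APP:TREE}

We prove (\ref{OMEGA}) and (\ref{KEY}). The exchange paths used below are a
device from matroid intersection theory \cite{Schrijver}.

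Fix $n$ and $T_0$. We denote lines of $T_0$ by $f$, and the remaining
lines, the chords, by $g$. Call $f$ and $g$ \textit{adjacent} if $f$ lies
on the fundamental cycle $Z_g$. In that case $n_f\ge n_g$, since otherwise
exchanging them would lower $\bar n$.

Call a set $\gamma$ \textit{closed} if it contains $Z_g$ whenever it
contains $g$. Then $L(\gamma)$ is the number of chords in $\gamma$.
Consequently, if $n$ is a sum of indicator functions of closed sets
$\gamma_a$,
\be\label{LAYER}
 \Omega(n)=\sum_a\omega(\gamma_a).
\ee
The sets $\{e:n_e>a\}$, $a=0,1,\ldots$, are closed, which gives
(\ref{OMEGA}). This step does not use assumption (a).

Call $f$ a \textit{source} if $k_f^{T_0}\ne0$. We need the following
criterion.

\smallskip\noindent
($*$) Let $\gamma$ be closed, and let $S$ be a set of lines which is
disjoint from $\gamma$ and contains no source. If every line adjacent to
$S$ lies in $S\cup\gamma$, then all lines of $S$ are zero modes of
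$G/\gamma$.
\smallskip

To see this, note that $T_0\setminus\gamma$ is a spanning tree of
$G/\gamma$, with fundamental cycles $Z_g\setminus\gamma$ and the same tree
flow. Each of these cycles lies either inside $S$ or outside it. Write a
general flow as $k^{T_0}+\sum_g\ell_gZ_g$. The sum $\sum\alpha k^2$ splits
into two parts with separate loop variables. The part on $S$ is minimised
by $\ell_g=0$, which gives $k=0$ on $S$ and proves ($*$).

Consider now walks which start at a source and move between adjacent lines.
A step $f\to g$ costs $n_f-n_g\ge0$, and a step $g\to f$ is free. Let $j_e$
be the least cost of reaching $e$. All $j_e$ are finite, since by ($*$)
with $\gamma=\emptyset$ any unreachable line would be a zero mode of $G$.
Put $u_e=j_e+n_e$. For adjacent $f$ and $g$ the two possible steps imply
\be\label{CHAIN}
 j_f\le j_g\le u_g\le u_f .
\ee
Define
\be
 \gamma_a=\{e':\ j_{e'}\le a<u_{e'}\},\qquad a=0,1,\ldots
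\ee
These sets are closed by (\ref{CHAIN}), and their indicator functions sum
to $n$.

For $a<j_e$, the set $S=\{e':j_{e'}>a\}$ contains $e$, contains no source
and is disjoint from $\gamma_a$. By (\ref{CHAIN}) any line adjacent to $S$
has $u>a$, so it lies in $S\cup\gamma_a$. Hence $\gamma_a$ screens $e$ by
($*$). There are $j_e$ such values of $a$, and (\ref{LAYER}) yields
\be\label{COST}
 \Omega(n)\ge\rho_e\,j_e .
\ee

It remains to construct the tree. Among the cheapest walks to $e$ choose
one with the fewest steps,
\be
 f_0,\ g_1,\ f_1,\ \ldots,\ g_r,\ (f_r),
\ee
ending at $e=g_r$ or $e=f_r$. It repeats no line, and $f_0$ is its only
source. Moreover, $g_i$ is adjacent to no $f_l$ other than $f_{i-1}$ and
$f_i$. For $l>i$, the free step $g_i\to f_l$ would shorten the walk. For
$l<i-1$, the step $f_l\to g_i$ would shorten it without raising the cost,
because $n_{f_s}\ge n_{g_s}$ implies
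\be
 n_{f_l}-n_{g_i}\le\sum_{s=l+1}^i(n_{f_{s-1}}-n_{g_s}).
\ee

Let $T$ arise from $T_0$ by replacing $f_0,\ldots,f_{r-1}$ with
$g_1,\ldots,g_r$. The matrix of the cycles $Z_{g_i}$ on the removed lines
is bidiagonal, with diagonal entries $\pm1$. So no nonzero circulation is
supported on $T$, and $T$ is a spanning tree. Its flow is
\be
 k^T=k^{T_0}+\sum_{i=1}^rc_iZ_{g_i}.
\ee
The vanishing of $k^T$ on $f_0,\ldots,f_{r-1}$ forces
$|c_1|=\cdots=|c_r|=|k_{f_0}^{T_0}|$. Therefore
$|k_e^T|=|k_{f_0}^{T_0}|\ne0$, which also covers the case $r=0$. Finally,
\be
 \bar n(T)-\bar n(T_0)=\sum_{i=1}^r(n_{f_{i-1}}-n_{g_i})=j_e .
\ee
Together with (\ref{COST}) this is (\ref{KEY}).

\section{Logarithms in two dimensions}\label{APP:LOG}

We prove (\ref{SUB2}) for each line $e$ by adding one loop at a time. In
$d=2$, $\omega(\gamma)$ is the number of lines in a maximal forest of
$\gamma$. By (a) no line joins a vertex to itself, so $\omega_0=1$. By
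(\ref{OMEGA}), the region where some parameter is below $\epsilon^2$ has
measure $O(\epsilon^2\Lambda^E)$ and can be discarded.

Choose a tree $T$ with $k_e^T\ne0$ and chords $g_1,\ldots,g_L$. Let
$G_i=T\cup\{g_1,\ldots,g_i\}$. Denote by $U_i$ its polynomial
(\ref{KIRCH}), by $q_i$ its current in $e$, and by $\mu_i$ the measure
$d\alpha/U_i$ with all parameters of $G_i$ in $[\epsilon^2,1]$. The total
mass of $\mu_i$ is bounded independently of $\epsilon$, again by
(\ref{OMEGA}). We claim that
\be\label{IND}
 A_i(t)\equiv\mu_i(|q_i|<t)\le Ct\Lambda^{i-1}
\ee
for $t\ge\epsilon$ and $i\ge1$. The case $i=L$, $t=\epsilon$ is the desired
bound.

Let $\alpha$ be the parameter of $g_i$. Separating in (\ref{KIRCH}) the
trees that omit $g_i$, we find
\be
 U_i=U_{i-1}(\alpha+R),\qquad q_i=q_{i-1}+\frac b{\alpha+R},
\ee
where $R\ge0$ and $b$ do not depend on $\alpha$. Thus
$d\mu_i=d\mu_{i-1}\,d\ln(\alpha+R)$.

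If $|q_{i-1}|\ge2t$, the condition $|q_i|<t$ confines $|b|/(\alpha+R)$ to
the interval between $|q_{i-1}|-t$ and $|q_{i-1}|+t$. The
$\alpha$-integral is then at most
\be
 \ln\frac{|q_{i-1}|+t}{|q_{i-1}|-t}\le\frac{4t}{|q_{i-1}|}.
\ee
Otherwise we bound it by $\int_{\epsilon^2}^1d\alpha/\alpha=2\Lambda$. This
gives
\be\label{REC}
 A_i(t)\le4t\int_{2t}^\infty\frac{du}{u^2}\,A_{i-1}(u)
 +2\Lambda A_{i-1}(2t).
\ee
As $q_0=k_e^T$ is a nonzero constant, $A_0(u)$ vanishes for $u\le|q_0|$.
Hence $A_1(t)\le Ct$ for $2t\le|q_0|$, and for larger $t$ this follows from
the bound on the total mass. For $i\ge2$, insert (\ref{IND}) for $A_{i-1}$
in (\ref{REC}), using the total mass when $u>1$. Each of the two terms
gains at most one power of $\Lambda$, which completes the induction.

\begin{thebibliography}{99}

\bibitem{Weinberg} S.~Weinberg, Phys. Rev. \textbf{150}, 1313 (1966).

\bibitem{ChangMa} S.-J.~Chang and S.-K.~Ma, Phys. Rev. \textbf{180}, 1506
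(1969).

\bibitem{Yan} T.-M.~Yan, Phys. Rev. D \textbf{7}, 1780 (1973).

\bibitem{Burkardt} M.~Burkardt, Phys. Rev. D \textbf{47}, 4628 (1993).

\bibitem{Collins} J.~Collins, arXiv:1801.03960.

\bibitem{Heinzl} T.~Heinzl, \textit{A novel approach to light-front
perturbation theory}, hep-ph/0610293.

\bibitem{LB} N.~E.~Ligterink and B.~L.~G.~Bakker, Phys. Rev. D \textbf{52},
5954 (1995), hep-ph/9412315.

\bibitem{Schmidt} M.~G.~Schmidt, Phys. Rev. D \textbf{9}, 408 (1974).

\bibitem{BFP} A.~B.~Bylev, V.~A.~Franke and E.~V.~Prokhvatilov,
hep-th/9711022, Sec.~3.

\bibitem{Thorn} C.~B.~Thorn, hep-th/0507213, Sec.~2.

\bibitem{MY} T.~Maskawa and K.~Yamawaki, Prog. Theor. Phys. \textbf{56},
270 (1976).

\bibitem{PB} H.-C.~Pauli and S.~J.~Brodsky, Phys. Rev. D \textbf{32}, 1993
(1985).

\bibitem{PF} S.~A.~Paston and V.~A.~Franke, Theor. Math. Phys.
\textbf{112}, 1117 (1997), hep-th/9901110.

\bibitem{HMV} A.~Harindranath, L.~Martinovi\v{c} and J.~P.~Vary, Phys. Rev.
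D \textbf{62}, 105015 (2000).

\bibitem{TUYY} M.~Taniguchi, S.~Uehara, S.~Yamada and K.~Yamawaki,
hep-th/0106167.

\bibitem{vdS} B.~van de Sande, hep-ph/9605409.

\bibitem{CH} S.~S.~Chabysheva and J.~R.~Hiller, arXiv:0903.1239.

\bibitem{JSV} S.~Jawadekar, M.~A.~Sharaf and J.~P.~Vary, arXiv:2608.02972.

\bibitem{Nakanishi} N.~Nakanishi, \textit{Graph Theory and Feynman
Integrals} (Gordon and Breach, New York, 1971).

\bibitem{Hepp} K.~Hepp, Commun. Math. Phys. \textbf{2}, 301 (1966).

\bibitem{ML} M.~Marcus and L.~Lopes, Canad. J. Math. \textbf{9}, 305
(1957).

\bibitem{BRS} S.~J.~Brodsky, R.~Roskies and R.~Suaya, Phys. Rev. D
\textbf{8}, 4574 (1973).

\bibitem{Schrijver} A.~Schrijver, \textit{Combinatorial Optimization}
(Springer, Berlin, 2003), Ch.~41.

\end{thebibliography}

\end{document}
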